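# Sharp decay of no-pair bound states in arbitrary magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matte and Stockmeyer proved that an eigenfunction of the magnetic no-pair operator with eigenvalue $\lambda<1$ decays at every exponential rate below $\kappa=(1-\lambda_+^2)^{1/2}$. We reach the rate $\kappa$ and find the optimal power correction. For a potential with tail $-Z/|x|$ and any locally bounded vector potential, the $L^2$ norm outside the ball of radius $R$ is $O(R^\nu e^{-\kappa R})$. Here $\nu=Z\lambda/\kappa$ if $\lambda\ge0$, and $\nu=-1/2$ if $\lambda<0$. We prove corresponding pointwise bounds for all covariant derivatives, and we show that $\kappa$ and $\nu$ are optimal for every $\lambda$ and $Z$. For the Brown–Ravenhall atom we obtain the asymptotic form of all eigenfunctions below the continuum. Its leading term is nonzero for all but finitely many eigenvalues.

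## 1. Introduction

### 1.1 Setting

Let $\mathcal H=L^2(\mathbb R^3;\mathbb C^4)$ and $A\in L^\infty_{\rm loc}(\mathbb R^3;\mathbb R^3)$. We use the standard Dirac matrices, so $\beta=\operatorname{diag}(1,1,-1,-1)$ and the $\alpha_j$ are block off-diagonal. Put
$$\Pi=-i\nabla+A,\qquad T=\alpha\cdot\Pi,\qquad D=T+\beta .$$
The operators $T$ and $D$ are essentially self-adjoint on $C_c^\infty$ [Ch]. Their domain is $\{f\in\mathcal H\cap H^1_{\rm loc}:Tf\in\mathcal H\}$. Since $\beta T=-T\beta$, we have $E:=|D|=(T^2+1)^{1/2}$. The positive spectral projection of $D$ is $P=\frac12(1+DE^{-1})$.

Throughout, $V$ is a measurable Hermitian matrix function satisfying

**(V0)** $V(x)\to0$ as $|x|\to\infty$, and $\|Vf\|\le C\|f\|_{H^1}$ for all $f\in H^1$.

This allows finitely many Coulomb singularities of any strength, and it implies that $VD^{-1}$ is bounded. The no-pair operator is $P(D+V)$ on $PC_c^\infty$. We call $\phi\in P\mathcal H$ a *bound state of energy* $\lambda<1$ if
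$$\langle (D-\lambda+V)Pf,\phi\rangle=0\qquad\text{for all }f\in C_c^\infty. \tag{1}$$
Every eigenfunction of every self-adjoint extension satisfies (1). We write
$$\kappa=\sqrt{1-\lambda_+^2},\qquad \lambda_+=\max(\lambda,0).$$

### 1.2 Previous results

For $A=0$ and $V=-Z/|x|$ the operator is bounded below exactly when $Z\le Z_c=2/(\pi/2+2/\pi)$ [EPS]. Exponential decay was proved by Bach and Matte [BM] for small $Z$, and by Morozov [Mo] for many particles, with non-optimal rates.

The best result I know for the present model is due to Matte and Stockmeyer [MS, Theorems 2.2 and 2.3]. They allow one singularity, bounded by $Z/|x|$ with $Z\le Z_c$, and take $A$ locally Lipschitz if $Z=Z_c$. They prove:

- $e^{a|x|}\phi\in L^2$ for every $a<\kappa$.
- $|\partial^\gamma\phi(x)|\le C_{a,\gamma}e^{-a|x|}$ for $|x|\ge1$ and every $a<\kappa$. Here $A$ must be smooth with all derivatives growing subexponentially, and $V$ smooth with bounded derivatives away from the nucleus.

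The later papers [MS2, KM] prove exponential localization for quantized fields. I know of no endpoint estimate, power correction or lower bound for no-pair eigenfunctions.

Finer results exist for scalar operators such as $\sqrt{1-\Delta}+V$, including a change of decay regime at low energy [CMS, KL, KSS]. They rely on positivity-preserving semigroups, which are not available here.

### 1.3 New results

The endpoint estimate uses the following hypothesis.

**(V1)** For $|x|\ge R_0\ge1$ we have $V=U+W$, where $U$ is real and scalar, and for some measurable real function $u$,
$$U(x)\ge u(|x|),\qquad |U(x)|+|u(|x|)|\le C_0|x|^{-s},\qquad |W(x)|\le C_0|x|^{-1-\delta}.$$
Here $\delta>0$ and $s>1/2$. If $\lambda=0$ we require $s>3/4$.

Define
$$\omega(r)=\begin{cases}\exp\Big(-\kappa r-\dfrac\lambda\kappa\displaystyle\int_{R_0}^r u(t)\,dt\Big),&0\le\lambda<1,\\[2mm] r^{-1/2}e^{-r},&\lambda<0.\end{cases}$$
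The main example is $V(x)=-Z/|x|+O(|x|^{-1-\delta})$, which covers one-electron atoms and molecules. Then, up to a constant factor,
$$\omega(r)=r^\nu e^{-\kappa r},\qquad \nu=\begin{cases}Z\lambda/\sqrt{1-\lambda^2},&0\le\lambda<1,\\-1/2,&\lambda<0.\end{cases} \tag{2}$$

**Theorem 1 (endpoint decay).** Let $\phi$ be a bound state of energy $\lambda<1$.

(a) Under (V0), $\|1_{|x|\ge R}\,\phi\|\le C_ae^{-aR}$ for every $a<\kappa$.

(b) If (V1) also holds, then
$$\|1_{|x|\ge R}\,\phi\|\le C\,\|VD^{-1}\|\,\|\phi\|\,\omega(R),\qquad R\ge R_0,$$
where $C$ depends only on $\lambda,R_0,C_0,s,\delta$.

Part (a) is the bound of [MS] for a wider class of operators. Part (b) is the main result. Since $\|VD^{-1}\|\le C_V(1+\|A\|_{L^\infty(|x|\le R_0+1)})$, it is uniform in the vector potential outside a fixed ball.

Let $\Pi^m\phi$ denote the array of all $\Pi_{i_1}\cdots\Pi_{i_m}\phi$. With $B=\operatorname{curl}A$, put
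$$\mu_m(x)=1+\max_{|\gamma|\le m+1}\ \sup_{|x'-x|\le1}\Big(|\partial^\gamma B(x')|^{\frac1{2+|\gamma|}}+|\partial^\gamma V(x')|^{\frac1{1+|\gamma|}}\Big).$$

**Theorem 2 (pointwise bounds).** A bound state is smooth on every open set on which $A$ and $V$ are smooth. If they are smooth outside a ball and (V1) holds, then for every $m\ge0$ and all large $|x|$,
$$|\Pi^m\phi(x)|\le C_m\,\mu_m(x)^{m+3/2}\,\omega(|x|).$$
Without (V1), the same holds with $\omega(r)$ replaced by $e^{-ar}$, for any $a<\kappa$.

No growth condition is imposed, and the bound is gauge invariant. Since $\nabla=i(\Pi-A)$, it contains [MS, Theorem 2.3]. For a molecule in a field that is bounded together with its derivatives, it gives $|\Pi^m\phi(x)|\le C_m|x|^\nu e^{-\kappa|x|}$.

**Theorem 3 (optimality).** Let $\lambda<1$, $Z\in\mathbb R$, $b\ge0$ and $A=\frac b2(x_2,-x_1,0)$. There exist a smooth, real, radial $V$, equal to $-Z/|x|$ for large $|x|$, and a bound state $\phi\in\operatorname{dom}D$ of energy $\lambda$, such that
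$$\limsup_{R\to\infty}R^{-\nu}e^{\kappa R}\|1_{|x|\ge R}\,\phi\|>0 .$$
If $b>0$, then also $\limsup_{|x|\to\infty}|x|^{-\nu}e^{\kappa|x|}|\phi(x)|>0$.

Thus neither exponent in (2) can be improved in Theorem 1 or Theorem 2. In particular, the optimal power jumps at $\lambda=0$.

**Theorem 4 (the Brown–Ravenhall atom).** Let $A=0$, $V=-Z/|x|$ and $0<Z\le Z_c$. Let $H$ be the Friedrichs extension of the no-pair operator. Every eigenfunction of $H$ with eigenvalue $\lambda<1$ satisfies
$$\phi(x)=|x|^{\nu-1}e^{-\kappa|x|}\Big(g_\phi(x/|x|)+O(1/|x|)\Big),\qquad |x|\to\infty,$$
with $g_\phi\in C^\infty(S^2;\mathbb C^4)$.

For all but finitely many eigenvalues $\lambda<1$, every nonzero eigenfunction has $g_\phi\ne0$. There is an absolute constant $Z_*>0$ such that no exceptions occur when $Z\le Z_*$.

I do not know whether exceptions occur for $Z_*<Z\le Z_c$.

The idea is to split the projected resolvent into a Dirac resolvent and a remainder. Finite propagation speed controls the remainder uniformly in $A$. The Dirac part is handled by an Agmon estimate that loses nothing in the exponent.

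## 2. The projected resolvent

Fix $\lambda<1$ and put $G=P(E-\lambda)^{-1}$. Then $G\ge0$ and $(D-\lambda)G=P$. Let $\theta=1,\frac12,0$ according as $\lambda>0$, $\lambda=0$, $\lambda<0$. The spectral theorem gives
$$G=\theta(D-\lambda)^{-1}+K,\qquad K=\frac{1-\operatorname{sgn}(\lambda)\,DE^{-1}}{2(E+|\lambda|)}. \tag{3}$$
Here $\operatorname{sgn}0=0$, and the first term is absent if $\lambda<0$. Evaluating two elementary scalar integrals gives
$$K=\frac1\pi\int_0^\infty\frac{z^2-\lambda D}{z^2+\lambda^2}\,(T^2+\tau^2)^{-1}\,dz,\qquad \tau=\sqrt{1+z^2}. \tag{4}$$

For $n=0,1,2,\dots$ and $t\in\mathbb R$, write
$$S_n=\{n\le|x|<n+1\},\qquad [f]_n=\|1_{S_n}f\|,\qquad \Lambda(t)=(1+|t|)^{-1/2}e^{-|t|}.$$

**Lemma 5.** Let $\Omega$ be open, let $\Omega'$ be measurable, and suppose $d=\operatorname{dist}(\Omega,\Omega')>0$. Then
$$\|1_\Omega T^jK1_{\Omega'}\|\le C_j(1+d^{-j})\Lambda(d),\qquad \|1_\Omega T^jP1_{\Omega'}\|\le C_j(1+d^{-j-1})\Lambda(d).$$
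Here $T^j$ acts as a differential operator on $\Omega$. Except for the operators $K$, $TK$ and $P$, we assume that $A$ is smooth on $\Omega$. The constants depend only on $j$ and $\lambda$, and they are uniform for $\lambda\in[\frac12,1)$.

*Proof.* We use the finite propagation method of [CGT]. Let $F$ be real, bounded and Lipschitz, and let $f\in\operatorname{dom}T$. Differentiating $\|e^Fe^{itT}f\|^2$ gives
$$\|e^Fe^{itT}f\|\le e^{|t|\|\nabla F\|_\infty}\|e^Ff\|.$$
Take $F=N\min(\operatorname{dist}(\cdot,\Omega'),d)$ and let $N\to\infty$. This shows that $1_\Omega e^{itT}1_{\Omega'}=0$ for $|t|<d$.

For every $\tau>0$,
$$(T^2+\tau^2)^{-1}=\frac1{2\tau}\int_{\mathbb R} e^{-\tau|t|}e^{itT}dt,\qquad T(T^2+\tau^2)^{-1}=\frac1{2i}\int_{\mathbb R}\operatorname{sgn}(t)e^{-\tau|t|}e^{itT}dt.$$
Hence, for $j=0,1$,
$$\|1_\Omega T^j(T^2+\tau^2)^{-1}1_{\Omega'}\|\le\tau^{j-2}e^{-\tau d}. \tag{5}$$
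This extends to all $j$, because $v=(T^2+\tau^2)^{-1}1_{\Omega'}f$ satisfies $T^2v=-\tau^2v$ in $\Omega$.

Insert (5) in (4). The factor $(z^2+|\lambda|(1+\tau))/(z^2+\lambda^2)$ is bounded in $z$, so
$$\|1_\Omega T^jK1_{\Omega'}\|\le C\int_0^\infty\tau^{j-2}e^{-\tau d}\,dz .$$
For $d\le1$, use $\tau^je^{-\tau d}\le C_jd^{-j}$. For $d\ge1$, use $\tau-1\ge\frac13\min(z,z^2)$, which gives the bound $C_jd^{-1/2}e^{-d}$. The estimate for $P$ follows from $P=\theta+(D-\lambda)K$. ∎

Since $K$, $TK$ and $P$ are bounded, Lemma 5 gives
$$[Kf]_n+[TKf]_n+[Pf]_n\le C\sum_m\Lambda(n-m)[f]_m. \tag{6}$$

The next lemma replaces the singular part of $V$ by compactly supported sources.

**Lemma 6.** Let $\phi$ be a bound state. Let $\Sigma$ be a compact set such that $V_1=1_{\Sigma^c}V$ is bounded. Let $\zeta\in C_c^\infty(\mathbb R^3;[0,1])$ equal $1$ on $\Sigma$. Then
$$\phi=Gq+Ph_1,\qquad q=h_2-V_1\phi, \tag{7}$$
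where $h_1,h_2$ are supported in $\operatorname{supp}\zeta$ and
$$\|h_i\|\le(1+|\lambda|+\|\nabla\zeta\|_\infty)\|VD^{-1}\|\|\phi\|.$$
In particular,
$$(1+V_1G)q=h_2-V_1Ph_1. \tag{8}$$

*Proof.* Equation (1) extends by continuity to $f\in\operatorname{dom}D$. Inserting $Gf$ gives $\langle f,\phi\rangle=-\langle VGf,\phi\rangle$ for all $f\in\mathcal H$. Put $w=-(1_\Sigma VD^{-1})^*\phi$. Then
$$-\langle1_\Sigma VGf,\phi\rangle=\langle D\zeta Gf,w\rangle=\big\langle\zeta(P+\lambda G)f-i(\alpha\cdot\nabla\zeta)Gf,\ w\big\rangle .$$
So (7) holds with $h_1=\zeta w$ and $h_2=(\lambda\zeta+i\alpha\cdot\nabla\zeta)w$. ∎

## 3. An Agmon estimate without loss

The following is a version of Agmon's method [Ag] for the Dirac operator. The weight is allowed to satisfy the eikonal inequality with equality.

**Lemma 7.** Let $0\le\lambda<1$, and let $Q$ be a real scalar function with $\|Q\|_\infty\le(1-\lambda)/2$. Let $\varrho$ be Lipschitz on $[0,\infty)$, with
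$$0\le\varrho'(|x|)\le\sqrt{1-(\lambda-Q(x))^2}\qquad\text{for a.e. }x.$$
Then, for $f\in\mathcal H$, the function $\psi=(D-\lambda+Q)^{-1}f$ satisfies
$$\sup_n e^{\varrho(n)}\|1_{|x|\ge n}\psi\|\le\frac{2e^2}{1-\lambda}\sum_me^{\varrho(m)}[f]_m .$$

*Proof.* The inverse exists because $\|(D-\lambda)^{-1}\|\le(1-\lambda)^{-1}$. Let $\psi_\pm$ be the upper and lower halves of $\psi$, and put
$$\mathcal Q=(1-\lambda+Q)|\psi_+|^2+(1+\lambda-Q)|\psi_-|^2 .$$
Pointwise,
$$\mathcal Q\ge\tfrac{1-\lambda}2|\psi|^2,\qquad \mathcal Q\ge2\varrho'(|x|)\,|\psi_+||\psi_-|. \tag{9}$$

Let $g=\exp\big(2\varrho(\min(|x|,n))\big)$, a bounded Lipschitz function. Since $\beta T=-T\beta$,
$$2\operatorname{Re}\langle g\beta\psi,T\psi\rangle=\langle\psi,-i(\alpha\cdot\nabla g)\beta\psi\rangle .$$
The matrix on the right is block off-diagonal, with blocks of norm $|\nabla g|$. Pairing the equation for $\psi$ with $g\beta\psi$ therefore gives
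$$\int g\,\mathcal Q\le\int|\nabla g|\,|\psi_+||\psi_-|+\int g|\psi||f| .$$
By (9), the first term on the right is at most $\int_{|x|<n}g\,\mathcal Q$. Hence
$$\tfrac{1-\lambda}2\,e^{2\varrho(n)}\|1_{|x|\ge n}\psi\|^2\le\int g|\psi||f|. \tag{10}$$

Put $a_N=\max_{n\le N}e^{\varrho(n)}\|1_{|x|\ge n}\psi\|$, and let $n\le N$. For $m<n$ we have $g\le e^2e^{2\varrho(m)}$ on $S_m$, and $e^{\varrho(m)}[\psi]_m\le a_N$. For $m\ge n$ we have $g\le e^{\varrho(n)+\varrho(m)}$ on $S_m$, and $e^{\varrho(n)}[\psi]_m\le a_N$. So the right side of (10) is at most $e^2a_N\sum_me^{\varrho(m)}[f]_m$. Maximize over $n\le N$, divide by $a_N$, and let $N\to\infty$. ∎

## 4. Proof of Theorem 1

### Part (a)

If $\lambda\ge0$, then $(D-\lambda)^{-1}=(D+\lambda)(T^2+\kappa^2)^{-1}$. So for every $\lambda<1$, formulas (3), (5) and (6) give
$$\|1_{S_n}G1_{S_m}\|\le Ce^{-\kappa|n-m|}.$$
Thus $G$ and $P$ are bounded for the norm $\sup_ne^{an}[f]_n$ when $0<a<\kappa$.

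In Lemma 6, take $\Sigma$ to be a ball so large that $V_1G$ has norm at most $1/2$, both for this norm and on $\mathcal H$. By (8) and a Neumann series, $q$ has finite weighted norm. By (7), so does $\phi$.

### Weighted spaces

We may assume $s<1$. Fix $\varepsilon>0$ with $2\varepsilon\le\min(\delta,s-\frac12)$. If $\lambda=0$, require also $2\varepsilon\le2s-\frac32$. Note that $\varepsilon<\frac14$.

Consider first potentials satisfying (V1) for which $V,U,W,u$ vanish when $|x|\le R_1$, where $R_1\ge R_0$ is large. Define
$$\rho(r)=\kappa r+\frac{\lambda_+}\kappa\int_0^ru(t)\,dt,\qquad \|f\|_\sigma=\sup_n\,(1+n)^\sigma e^{\rho(n)}[f]_n\quad(\sigma\ge0).$$
For large $R_1$ we have $\kappa/2\le\rho'\le(1+\kappa)/2$. The functions with $\|f\|_\sigma<\infty$ then form a Banach space $X_\sigma\subset\mathcal H$, and
$$\|1_{|x|\ge R}f\|\le C(1+R)^{-\sigma}e^{-\rho(R)}\|f\|_\sigma. \tag{11}$$

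We also have, uniformly in large $R_1$,
$$\sum_m\Lambda(n-m)[f]_m\le C(1+n)^{-\sigma'}e^{-\rho(n)}\|f\|_\sigma,\qquad \sigma'=\begin{cases}\sigma,&\lambda>0,\\ \min(\sigma,1)-\frac12,&\lambda\le0,\ \sigma\ne1.\end{cases} \tag{12}$$
For $\lambda>0$ this follows from $\rho'\le(1+\kappa)/2<1$. For $\lambda\le0$ we have $\rho(r)=r$. The terms with $m>n$ are then dominated by a geometric series. For the others, split the sum $\sum_{m\le n}(1+n-m)^{-1/2}(1+m)^{-\sigma}$ at $m=n/2$.

By (6) and (12), $K$ and $P$ map $X_\sigma$ boundedly into $X_{\sigma'}$. Put
$$(\sigma_0,\sigma_1)=(0,s)\ \text{ if }\lambda\ge0,\qquad(\sigma_0,\sigma_1)=(\tfrac12,1+\varepsilon)\ \text{ if }\lambda<0 .$$
In all cases $\sigma_1'\ge\sigma_0$.

**Proposition 8.** There are $R_1$ and $C$, depending only on $\lambda,R_0,C_0,s,\delta$, such that every potential as above has the following properties. First, $\|V\|_\infty\|G\|\le\frac12$. Second, for $h\in X_{1+\varepsilon}$ the function $q=(1+VG)^{-1}h$ satisfies
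$$\|q\|_{\sigma_1}+\|Gq\|_{\sigma_0}\le C\|h\|_{1+\varepsilon}.$$

*Proof.* The first claim is clear for large $R_1$. All constants below are independent of $R_1$. If $f$ vanishes for $|x|\le R_1$, then
$$\|f\|_{1+\varepsilon}\le R_1^{-\varepsilon}\|f\|_{1+2\varepsilon}. \tag{13}$$

*Case $\lambda<0$.* Here $G=K$ maps $X_{1+\varepsilon}$ into $X_{1/2}$. So $VG$ maps $X_{1+\varepsilon}$ into $X_{1/2+s}\subset X_{1+2\varepsilon}$. By (13), $VG$ has norm $O(R_1^{-\varepsilon})$ on $X_{1+\varepsilon}$. A Neumann series proves the claim.

*Case $\lambda\ge0$.* Since $\theta\lambda=\lambda\ge0$ and $U\ge u$, Taylor's formula gives
$$\sqrt{1-(\lambda-\theta U(x))^2}\ \ge\ \rho'(|x|)-C|x|^{-2s}1_{|x|>R_1}=:\varrho'(|x|).$$
For large $R_1$ we have $\varrho'\ge0$. With $\varrho(0)=0$, the difference $\rho-\varrho$ is uniformly bounded, because $2s>1$.

For $f\in X_{1+\varepsilon}$ define
$$\psi=(D-\lambda+\theta U)^{-1}f,\qquad q=(D-\lambda)\psi=f-\theta U\psi .$$
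Lemma 7 gives $\|\psi\|_0\le C\|f\|_{1+\varepsilon}$, and hence $\|q\|_s\le C\|f\|_{1+\varepsilon}$. By (3),
$$Gq=\theta\psi+Kq,\qquad (1+VG)q=f+\mathcal Lf,\quad\text{where }\ \mathcal Lf=\theta W\psi+VKq. \tag{14}$$
The first identity and (12) give $\|Gq\|_0\le C\|f\|_{1+\varepsilon}$.

We have $W\psi\in X_{1+\delta}$. By (12), $VKq\in X_{2s}$ if $\lambda>0$, and $VKq\in X_{2s-1/2}$ if $\lambda=0$. So $\mathcal L$ is bounded from $X_{1+\varepsilon}$ to $X_{1+2\varepsilon}$. By (13), its norm on $X_{1+\varepsilon}$ is at most $1/2$ for large $R_1$. Take $f=(1+\mathcal L)^{-1}h$. ∎

### Part (b)

Fix $R_1$ as in Proposition 8. Apply Lemma 6 with $\Sigma=\{|x|\le R_1\}$ and $\operatorname{supp}\zeta\subset\{|x|\le R_1+1\}$. Use the spaces $X_\sigma$ belonging to $V_1$, with $U,W,u$ cut off in the same way.

Since $h_1$ has compact support, $Ph_1\in X_{1/2}$. The right side of (8) therefore lies in $X_{1/2+s}\subset X_{1+\varepsilon}$. Proposition 8 and (7) give
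$$\|q\|_{\sigma_1}+\|\phi\|_{\sigma_0}\le C\|VD^{-1}\|\|\phi\|. \tag{15}$$
For $r\ge R_0$, the weight $(1+r)^{-\sigma_0}e^{-\rho(r)}$ is comparable to $\omega(r)$. So (11) completes the proof. ∎

## 5. Proof of Theorem 2

Keep $q,h_1,\zeta$ from the preceding proof. Fix $m$ and a point $x_0$ with $|x_0|$ large. Put $\ell=1/\mu_m(x_0)\le1$. Let $\Omega_0\supset\dots\supset\Omega_{m+2}$ be balls centred at $x_0$, with equally spaced radii from $\ell$ down to $\ell/2$. Define
$$N_j=\sum_{i\le j}\ell^i\|\Pi^i\phi\|_{L^2(\Omega_j)},\qquad \mathcal E=N_0+\sum_n\Lambda(|x_0|-n)\big([q]_n+[h_1]_n\big).$$
By (12) and (15), $\mathcal E\le C\omega(|x_0|)$. Without (V1), the proof of Theorem 1(a) gives $\mathcal E\le Ce^{-a|x_0|}$. Constants below are independent of $x_0$.

**Local estimates.** On $\Omega_0$, a smooth gauge transformation replaces $A$ by
$$A'(x)=\int_0^1t\,B(x_0+t(x-x_0))\times(x-x_0)\,dt .$$
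This potential satisfies $|\partial^\gamma A'|\le C\ell^{-1-|\gamma|}$ for $|\gamma|\le m+1$. After rescaling $\Omega_0$ to the unit ball, it is bounded in $C^{m+1}$ by a constant depending only on $m$.

Let $\Omega_j'$ be the ball midway between $\Omega_j$ and $\Omega_{j+1}$. Interior elliptic regularity for $\alpha\cdot\nabla$ and Sobolev's inequality give
$$N_{j+1}\le C\sum_{i\le j+1}\ell^i\|T^i\phi\|_{L^2(\Omega_j')}\quad(j\le m+1),\qquad \ell^{m+3/2}|\Pi^m\phi(x_0)|\le CN_{m+2}. \tag{16}$$

**Induction.** We show that $N_j\le C\mathcal E$ for $j\le m+2$. This is trivial for $j=0$. Suppose it holds for some $j\le m+1$. Choose $\chi\in C_c^\infty(\Omega_j;[0,1])$ equal to $1$ within distance $c\ell$ of $\Omega_j'$, with $|\partial^\gamma\chi|\le C\ell^{-|\gamma|}$. By (7), in $\Omega_j'$,
$$(D-\lambda)\phi=-P(\chi V\phi)+P\big((1-\chi)q\big)+(D-\lambda)Ph_1 .$$
We apply $\ell^{j+1}T^j$ to the three terms on the right and estimate them in $L^2(\Omega_j')$.

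- The function $\chi V\phi$ lies in $H^j$ and has compact support in $\Omega_j$, so it lies in $\operatorname{dom}T^j$. Since $P$ commutes with $|T|$, Leibniz' rule gives
$$\ell^{j+1}\|T^jP(\chi V\phi)\|\le\ell^{j+1}\|T^j(\chi V\phi)\|\le CN_j.$$
- Split $(1-\chi)q$ into shells. The part in $S_n$ has distance at least $\max(c\ell,\,||x_0|-n|-2)$ from $\Omega_j'$. Lemma 5 gives the bound $C\mathcal E$.
- The support of $h_1$ has distance at least $1$ from $\Omega_0$. Lemma 5 again gives $C\mathcal E$.

Since $T=(D-\lambda)-(\beta-\lambda)$, it follows that $\ell^{j+1}\|T^{j+1}\phi\|_{L^2(\Omega_j')}\le C\mathcal E$. The first inequality in (16) completes the induction. The second gives the pointwise bound.

**Smoothness.** Let $A$ and $V$ be smooth near an arbitrary point $x_0$. For small $\ell$ and large $R$, apply Lemma 6 with
$$\Sigma=\{|x|\le R,\ |x-x_0|\ge3\ell\},\qquad \zeta=0\ \text{ on }\{|x-x_0|\le2\ell\}.$$
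The same induction, now with constants depending on $x_0$ and $\ell$, shows that $\phi\in H^{m+2}$ near $x_0$ for every $m$. ∎

## 6. Proof of Theorem 3

We first construct a source whose resolvent image has exactly the claimed decay. A Birman–Schwinger argument then produces an eigenfunction.

Let $\xi$ be smooth, with $0\le\xi\le1$, $\xi=0$ on $(-\infty,1]$ and $\xi=1$ on $[2,\infty)$. Put
$$V_0(x)=-Z\,\xi(|x|/R_1)/|x|.$$
For large $R_1$, Proposition 8 applies with $U=V_0$, $u$ its radial profile, $W=0$ and $s=9/10$. Thus
$$\mathcal G=G(1+V_0G)^{-1}=G^{1/2}(1+G^{1/2}V_0G^{1/2})^{-1}G^{1/2}\ge0$$
maps $X_{1+\varepsilon}$ boundedly into $X_{\sigma_0}$. It also satisfies $(D-\lambda+PV_0)\mathcal G=P$.

If $b=0$, let $\Gamma_n=S_n$. If $b>0$, let $\Gamma_n$ be the unit ball centred at $(0,0,n)$. The seminorm
$$p(f)=\limsup_{n\to\infty}n^{-\nu}e^{\kappa n}\|1_{\Gamma_n}f\|$$
is continuous on $X_{\sigma_0}$ and vanishes on $X_\sigma$ for $\sigma>\sigma_0$. It suffices to find a bound state with $p(\phi)>0$.

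### Step 1: reduction to one dimension

Let $\mathbf e=(1,0,0,0)^\top$, $r=|x|$ and $x_\perp=(x_1,x_2)$. For a function $y=(y_1,y_2)$ of one variable, put
$$\iota y=\begin{cases}r^{-1}\big(y_1(r)-iy_2(r)\,\alpha\cdot x/r\big)\mathbf e,&b=0,\\ e^{-b|x_\perp|^2/4}\big(y_1(x_3)-iy_2(x_3)\,\alpha_3\big)\mathbf e,&b>0.\end{cases}$$
Direct calculation gives $D\iota y=\iota d_ky$, with $k=-1$ if $b=0$ and $k=0$ if $b>0$, where
$$d_k=\begin{pmatrix}1&-\partial_r+k/r\\ \partial_r+k/r&-1\end{pmatrix}.$$
For $b>0$ this uses $(\Pi_1+i\Pi_2)e^{-b|x_\perp|^2/4}=0$.

Let $\lambda\ge0$. For any $k$, the equation $(d_k-\lambda-\theta Z/r)y=f$ is equivalent to
$$y'=\Big(M_0+\frac{M_1}r\Big)y+\binom{f_2}{-f_1},\qquad M_0=\begin{pmatrix}0&1+\lambda\\1-\lambda&0\end{pmatrix},\quad M_1=\begin{pmatrix}-k&\theta Z\\-\theta Z&k\end{pmatrix}. \tag{17}$$
The vectors $e_\pm=(\sqrt{1+\lambda},\pm\sqrt{1-\lambda})^\top$ satisfy
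$$M_0e_\pm=\pm\kappa e_\pm,\qquad M_1e_\pm=\mp\nu e_\pm+b_\pm e_\mp \tag{18}$$
for certain real numbers $b_\pm$.

### Step 2: there is $h\in X_{7/5}$ with $p(\mathcal Gh)>0$

In each case we choose $q$ and put $h=(1+V_0G)q$, so that $\mathcal Gh=Gq$.

*Case $\lambda\ge0$.* Let
$$y(r)=\xi(r)\,r^\nu e^{-\kappa r}\Big(e_--\frac{b_-}{2\kappa r}e_+\Big),\qquad\psi=\iota y .$$
By (17) and (18), $(d_k-\lambda-\theta Z/r)y=O(r^{\nu-2}e^{-\kappa r})$. We claim that
$$\psi\in X_0,\qquad p(\psi)>0,\qquad f:=(D-\lambda+\theta V_0)\psi\in X_2 .$$
For $b=0$ this is immediate. For $b>0$, the function $\psi$ is supported in $\{x_3\ge1\}$. There $|V_0(x)+Z/x_3|\le C(1+|x_\perp|)x_3^{-2}$. Since $x_3\le|x|\le x_3+|x_\perp|$, we also have, for each real $t$,
$$(1+|x_\perp|)\,e^{-b|x_\perp|^2/4}\,x_3^te^{-\kappa x_3}\le C_t\,e^{-b|x_\perp|^2/8}\,|x|^te^{-\kappa|x|}.$$
The claim follows because $\sup_n\int_{S_n}e^{-b|x_\perp|^2/4}dx<\infty$.

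Put $q=(D-\lambda)\psi=f-\theta V_0\psi\in X_{9/10}$. Then $Kq\in X_{2/5}$ by (12). As in (14), $h=f+V_0Kq\in X_{7/5}$ and $p(Gq)=\theta p(\psi)>0$.

*Case $\lambda<0$.* Take $q=\iota(f_0,0)$, where $0\le f_0\in C_c^\infty(1,2)$ and $f_0\neq0$. Then $q$ lies in every $X_\sigma$. Hence $Gq\in X_{1/2}$ and $h\in X_{3/2}$.

We have $(T^2+\tau^2)^{-1}q=v_\tau\mathbf e$, where
$$v_\tau(x)=\begin{cases}\displaystyle\int\frac{e^{-\tau|x-x'|}}{4\pi|x-x'|}\,\frac{f_0(|x'|)}{|x'|}\,dx',&b=0,\\[3mm] \displaystyle e^{-b|x_\perp|^2/4}\int\frac{e^{-\tau|x_3-t|}}{2\tau}f_0(t)\,dt,&b>0.\end{cases}$$
Since $T$ is block off-diagonal, (4) shows that the first component of $Gq$ is
$$\frac1\pi\int_0^\infty\frac{z^2+|\lambda|}{z^2+\lambda^2}\,v_\tau(x)\,dz .$$
The integrand is positive. For $z\le1$ and $x\in\Gamma_n$, we have $v_\tau\ge cn^{-1}e^{-\tau n}$ if $b=0$, and $v_\tau\ge ce^{-\tau n}$ if $b>0$. Moreover $\tau\le1+z^2/2$, so
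$$\int_0^1e^{-\tau n}dz\ge cn^{-1/2}e^{-n}.$$
Therefore $p(Gq)>0$.

### Step 3: construction of the eigenfunction

Since $1+\varepsilon<7/5$, the truncations $1_{|x|<N}h$ converge to $h$ in $X_{1+\varepsilon}$. We may therefore assume that $h$ has compact support. Choose a real radial $\chi\in C_c^\infty$ with $\chi h=h$.

The operator $\chi\mathcal G\chi$ is nonnegative. It is compact by Rellich's theorem, because $\mathcal G$ maps boundedly into $\operatorname{dom}D\subset H^1_{\rm loc}$. So it has an orthonormal basis of eigenvectors.

The seminorm $f\mapsto p(\mathcal G\chi f)$ is continuous on $\mathcal H$ and nonzero at $h$. It is therefore nonzero at some eigenvector $f$, say $\chi\mathcal G\chi f=tf$. We have $t>0$, since $t=0$ would imply $\mathcal G^{1/2}\chi f=0$.

Put $\phi=\mathcal G\chi f$. Then $p(\phi)>0$, $\chi\phi=tf$, and
$$(D-\lambda+PV_0)\phi=P\chi f=t^{-1}P\chi^2\phi .$$
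The theorem holds with $V=V_0-t^{-1}\chi^2$. ∎

## 7. Proof of Theorem 4

We use three known facts.

**(F1)** $H\ge1-Z>0$ [Ti], and the spectrum of $H$ below $1$ is discrete [MS, Theorem 2.2].

**(F2)** The form domain of $H$ embeds continuously in $H^{1/4}$. To see this, let $P_0$ be the positive spectral projection of $-i\alpha\cdot\nabla$. Frank [Fr, proof of Theorem 5.1] shows that
$$\langle f,(\sqrt{-\Delta}-Z_c/|x|)f\rangle\ge c\|f\|_{H^{1/4}}^2-C\|f\|^2,\qquad f\in P_0H^1.$$
The Fourier multiplier $P-P_0$ is bounded from $L^2$ to $H^1$. By Hardy's inequality, the same estimate therefore holds on $PH^1$, with different constants.

**(F3)** There is an orthogonal decomposition $\mathcal H=\bigoplus\mathcal H_{kl}$, with $k\in\mathbb Z\setminus\{0\}$ and $1\le l\le2|k|$ [Th, §4.6]. The elements of $\mathcal H_{kl}$ have the form
$$r^{-1}\big(y_1(r)Y^+_{kl}(x/r)+y_2(r)Y^-_{kl}(x/r)\big).$$
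The $Y^\pm_{kl}$ are smooth and orthonormal on $S^2$, and have orbital angular momentum at least $|k|-1$. Each $\mathcal H_{kl}$ reduces $D$, $\beta$, $\alpha\cdot x/r$ and multiplication by radial functions. On it, $D$ acts on the radial part $y$ as $d_k$.

These spaces also reduce $H$, because $PH^1$ is an invariant form core. By (F1), every eigenfunction with eigenvalue below $1$ is a finite sum of eigenfunctions lying in single spaces $\mathcal H_{kl}$. In Steps 1–4, $\phi\in\mathcal H_{kl}$ is such an eigenfunction, with $\|\phi\|=1$. We have $0<\lambda<1$ and $\theta=1$, and we take $\omega(r)=r^\nu e^{-\kappa r}$.

### Step 1: asymptotics

Apply Lemma 6 with $\Sigma=\{|x|\le1\}$ and a fixed radial $\zeta$ supported in $\{|x|<2\}$. By (3),
$$\phi=\psi+\eta,\qquad\psi=(D-\lambda)^{-1}q,\qquad\eta=Kq+Ph_1,$$
and all these functions lie in $\mathcal H_{kl}$. Hardy's inequality gives $\|VD^{-1}\|\le2$. By Lemma 5 and (6), for $n\ge3$,
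$$[\eta]_n+[T\eta]_n\le C\Big(e^{-n}+\sum_m\frac{e^{-|n-m|}}{1+m}[\phi]_m\Big). \tag{19}$$
The constant is absolute when $\lambda\ge\frac12$.

By Theorem 1, the right side of (19) is $O(\omega(n)/n)$. By the one-dimensional Sobolev inequality, the radial part of $\eta$ is then $O(\omega(r)/r)$ pointwise.

For $|x|>2$ we have $(D-\lambda+V)\psi=-V\eta$. By (17), the radial part $y$ of $\psi$ solves
$$y'=(M_0+M_1/r)y+F,\qquad\|F\|_{L^2(n,n+1)}\le[\eta]_n/n=O(\omega(n)/n^2). \tag{20}$$
The matrix $M_0$ has distinct eigenvalues. By (18) and the theory of irregular singular points [CL, Chapter 5], the homogeneous system has solutions
$$y_\pm(r)=\omega(r)^{\mp1}\big(e_\pm+O(1/r)\big).$$
Their Wronskian is a nonzero constant.

Write $y=c_-y_-+c_+y_+$. Variation of constants gives $|c_-'|\le C|F|/\omega$ and $|c_+'|\le C\omega|F|$. Hence $c_-(r)=c+O(1/r)$ for some $c\in\mathbb C$. The function $c_+$ also converges, and its limit is zero because $y\in L^2$. So $c_+(r)=O(\omega(r)^2/r^2)$. Altogether,
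$$y(r)=\omega(r)\big(c\,e_-+O(1/r)\big).$$
This proves the asymptotic formula, with
$$g_\phi=c\,\big(\sqrt{1+\lambda}\,Y^+_{kl}-\sqrt{1-\lambda}\,Y^-_{kl}\big).$$

Call $\phi$ *exceptional* if $c=0$. The profiles from different spaces $\mathcal H_{kl}$ are orthogonal. So it remains to show that exceptional eigenfunctions occur for only finitely many eigenvalues, and never for small $Z$.

### Step 2: exceptional eigenfunctions decay at every rate below 1

Let $\phi$ be exceptional, and let $\Phi(r,t)$ be the propagator of the homogeneous system in (20). Both $c_\pm$ vanish at infinity, so
$$y(r)=-\int_r^\infty\Phi(r,t)F(t)\,dt .$$
Let $\Phi_{nj}$ be the supremum of $|\Phi(r,t)|$ over $r\in[n,n+1]$ and $t\in[j,j+1]$ with $t\ge r$. Then, for $n\ge3$,
$$[\phi]_n\le[\eta]_n+\sum_{j\ge n}\Phi_{nj}\,[\eta]_j/j. \tag{21}$$

Let $N\ge3$ and $0<a<1$. Suppose that a positive sequence $w$ satisfies
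$$w_0\ge1,\qquad w_m\le C_1e^{a|n-m|}w_n\ \ (\text{all }m,n),\qquad\sum_{j\ge n}\Phi_{nj}\frac{w_j}{j^2}\le C_1\frac{w_n}n\ \ (n\ge N), \tag{22}$$
and that $\mathcal A=\sup_n[\phi]_n/w_n$ is finite. Then (19) gives $[\eta]_n\le C(1+\mathcal A)w_n/n$. By (21),
$$[\phi]_n\le C_2(1+\mathcal A)\,w_n/n\qquad(n\ge N). \tag{23}$$
Here $C_2$ depends only on $C_1$, $a$ and the constant in (19).

The form of $y_\pm$ shows that $\Phi_{nj}\le C\omega(n)/\omega(j)$. Fix $0<t<1-\kappa$, and for $0<\varepsilon'\le1$ take
$$w_n=\frac{\omega(n+1)}{\omega(1)}\,(e^{-tn}+\varepsilon').$$
Then (22) holds with $N=3$ and any $a\in(\kappa+t,1)$, uniformly in $\varepsilon'$. Also $\mathcal A<\infty$ by Theorem 1.

Use (23) for $n\ge\max(3,2C_2)$, and use $[\phi]_n\le1$ for the remaining $n$. This gives $\mathcal A\le\max(C_3,(1+\mathcal A)/2)$, with $C_3$ independent of $\varepsilon'$. Let $\varepsilon'\to0$. Since $t<1-\kappa$ was arbitrary, $[\phi]_n=O(e^{-an})$ for every $a<1$.

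### Step 3: uniform localization

We claim that there is an absolute integer $L\ge136$ such that every exceptional $\phi$ with $1-\lambda\le1/128$ satisfies
$$\|1_{|x|\le2L|k|}\,\phi\|^2\ge\tfrac34. \tag{24}$$

For the norm $|y_1|+16|y_2|$ on $\mathbb C^2$, we have $\|M_0\|\le1/8$ and $\|M_1\|\le17|k|$. Gronwall's inequality gives
$$|\Phi(r,t)|\le Ce^{(t-r)/4}\qquad(t\ge r\ge136|k|),$$
with an absolute constant $C$.

Take $N=L|k|$ and $w_n=\min(1,e^{-(n-N)/2})$. Then (22) holds with $a=\frac12$ and an absolute $C_1$ that does not depend on $L$. So $C_2$ is absolute, and we may fix $L\ge2C_2$.

By Step 2, $\mathcal A<\infty$. By (23), $\mathcal A\le\max(1,(1+\mathcal A)/2)$, so $\mathcal A\le1$. Consequently
$$\|1_{|x|\ge N+2}\,\phi\|^2\le\frac{e^{-2}}{1-e^{-1}}<\frac14,$$
which proves (24).

### Step 4: exceptional eigenfunctions have $|k|<50LZ$

On $H^1\cap\mathcal H_{kl}$, Hardy's inequality with angular momentum gives
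$$\|f/|x|\|\le(|k|-\tfrac12)^{-1}\|\nabla f\|\le\frac2{|k|}\|\nabla f\|.$$
Suppose that $t:=2Z/|k|\le1/(25L)$. By the Kato–Rellich theorem, $P(D+V)$ is self-adjoint on $PH^1\cap\mathcal H_{kl}$. Hence $\phi\in H^1$ and
$$\|(E-\lambda)\phi\|=\|PV\phi\|\le t\|\nabla\phi\| .$$
Since $-\Delta=E^2-1\le(E-\lambda)^2+2(E-\lambda)$, we obtain
$$\|\nabla\phi\|^2\le t^2\|\nabla\phi\|^2+2t\|\nabla\phi\|.$$
Thus $\|\nabla\phi\|\le3t$. It follows that
$$1-\lambda\le3t^2\le\frac1{128},\qquad\|\phi/|x|\|\le\frac{6t}{|k|}<\frac1{4L|k|}.$$
If $\phi$ were exceptional, (24) would give $\|\phi/|x|\|\ge1/(4L|k|)$, a contradiction.

### Conclusion

By Step 4, there are no exceptional eigenfunctions when $Z\le Z_*:=1/(50L)$.

For general $Z\le Z_c$, suppose that infinitely many eigenvalues had exceptional eigenfunctions. These would form an orthonormal sequence $\phi_j$, whose eigenvalues tend to $1$ by (F1). The sequence converges weakly to zero and is bounded in $H^{1/4}$ by (F2). By Rellich's theorem it converges to zero in $L^2_{\rm loc}$.

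However, Steps 3 and 4 give $\|1_{|x|\le100L^2}\,\phi_j\|^2\ge\frac34$ for all large $j$. This contradiction completes the proof. ∎
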